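\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Kiguradze's problem on blow-up solutions]{Blow-up solutions to higher order Emden--Fowler equations and Kiguradze's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kiguradze asked whether every solution of $y^{(n)}=p(x)y^k$, $k>1$, that blows up at a finite point does so like a power. This was known to be true for $n\le4$ and false for $n\ge12$. We prove that it is true in all the remaining orders $5\le n\le11$. For large $n$ we show that it ceases to be true at $k=1+(2\pi^2+o(1))/n$.
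\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns positive solutions of the Emden--Fowler equation
\begin{equation}\label{eq:main}
y^{(n)}=p(x)\,y^k\qquad\text{in } [x_0,x_*)
\end{equation}
which tend to infinity at the finite point $x_*$. We call them \emph{blow-up solutions}. Throughout, $n\ge2$, $k>1$, and $p$ is continuous with a finite limit $p_*>0$ at $x_*$. A coefficient that depends also on $y,\dots,y^{(n-1)}$ is covered by evaluating it along the solution. We write
\[
\alpha=\frac n{k-1},\qquad a_j=\alpha+j,\qquad\text{so that}\quad a_n=k\alpha .
\]
For constant $p$ a multiple of $(x_*-x)^{-\alpha}$ is a blow-up solution. Kiguradze's problem \cite[Problem 16.4]{KC} asks whether every blow-up solution satisfies
\begin{equation}\label{eq:asym}
\lim_{x\to x_*}(x_*-x)^{\alpha}\,y(x)=\Big(\frac{a_0a_1\cdots a_{n-1}}{p_*}\Big)^{\frac1{k-1}} .
\end{equation}

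Two-sided bounds of this order go back to Kiguradze and Kvinikadze \cite{KK}. The answer is positive for $n=2$ (see \cite{KC}) and, by work of Astashova, for $n=3,4$ \cite{As05} and for any fixed $n$ if $k$ is close enough to $1$ \cite{As17}. On the other hand, Kozlov \cite{Koz} found, for certain large $n$, solutions for which $(x_*-x)^\alpha y$ is a non-constant periodic function of $\ln(x_*-x)$. Such solutions were then obtained by Hopf bifurcation for $n=12,13,14$ \cite{As13} and for higher orders; see \cite{As19,AV}. To the best of our knowledge the orders $5\le n\le 11$ have remained open. Our first main result settles them.

\begin{theorem}[Power-law blow-up]\label{thm:main}
Let $2\le n\le11$ and $k>1$. Then every blow-up solution of \eqref{eq:main} satisfies \eqref{eq:asym}. For each $n\ge12$ this is false for $p\equiv1$ and all sufficiently large $k$.
\end{theorem}

The second sentence is essentially contained in the works just cited, and we reprove it only for completeness. Our proof of the first one applies also to large radial solutions of polyharmonic equations. D\'iaz, Lazzo and Schmidt \cite{DLS} proved the following for $m=2$ and found oscillating solutions for certain higher orders.

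\begin{corollary}\label{cor:poly}
Let $m\le5$, $k>1$, and let $c$ be continuous and positive near $x_*>0$. Let $u$ be a positive radial solution of $\Delta^mu=c(|X|)u^k$ in an annulus $\{x_0<|X|<x_*\}\subset\R^d$ which tends to infinity at the outer boundary. Then $u$, as a function of $x=|X|$, satisfies \eqref{eq:asym} with $n=2m$ and $p_*=c(x_*)$.
\end{corollary}

In the logarithmic variable $t=-\ln(x_*-x)$, the limiting equation for the quotient of $y$ and the explicit solution is
\begin{equation}\label{eq:profile}
P\Big(\frac d{dt}\Big)v=v^k\quad\text{in }\R,\qquad P(z)=\prod_{j=0}^{n-1}\Big(1+\frac z{a_j}\Big).
\end{equation}
A solution with $0<\inf v\le\sup v<\infty$ will be called a \emph{profile}. Theorem \ref{thm:main} is a consequence of our second main result.

\begin{theorem}[Classification of profiles]\label{thm:profiles}
If $2\le n\le 11$ and $k>1$, then $v\equiv1$ is the only profile.
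\end{theorem}

To describe what happens for higher orders, put
\[
G(\xi)=\frac k{P(i\xi)}=\prod_{j=0}^{n-1}\frac{a_j+1}{a_j+i\xi}=|G(\xi)|e^{-i\Phi(\xi)},\qquad
\Phi=\sum_{j=0}^{n-1}\psi_j,\quad \psi_j(\xi)=\arctan\frac\xi{a_j}.
\]
On $[0,\infty)$ the modulus $|G|$ decreases from $k$ to $0$. Let $\xi_1>0$ be defined by $|G(\xi_1)|=1$ and let
\[
\Theta=\Phi(\xi_1).
\]
As we shall see, $\Theta<2\pi$ means that the explicit solution is linearly stable up to a shift of $x_*$.

\begin{theorem}[The threshold for higher orders]\label{thm:high}\hfill
\begin{enumerate}
\item[(i)] If $\Theta>2\pi$ and $p\equiv1$, then almost all positive initial data give a blow-up solution that violates \eqref{eq:asym}.
\item[(ii)] There is a $k_0>1$, independent of $n$, such that if $k\le k_0$ and $\Theta<2\pi$, then every blow-up solution satisfies \eqref{eq:asym}.
\item[(iii)] For all sufficiently large $n$, part (ii) holds without the restriction $k\le k_0$. Given $\gamma>0$ and $n$ large, \eqref{eq:asym} holds for all blow-up solutions if $k\le1+(2\pi^2-\gamma)/n$ and fails for some if $k\ge1+(2\pi^2+\gamma)/n$.
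\end{enumerate}
\end{theorem}

We do not know whether $\Theta<2\pi$ is sufficient for the finitely many orders $n\ge12$ not covered by (iii), and we do not treat the case $\Theta=2\pi$.

Let us comment on the proofs. The first step follows the strategy of Frank and K\"onig \cite{FK1,FK2} for singular solutions of critical biharmonic equations, which in turn uses an idea of van den Berg \cite{vdB}. In logarithmic coordinates the operator factorizes, and a comparison argument shows that an entire solution is determined by two initial values. This forces it to be periodic with one maximum and one minimum per period. Recently K\"onig \cite{Ko} extended this principle to the polyharmonic Yamabe equation by counting sign changes. Unlike those equations, \eqref{eq:profile} is not reversible and we have no conserved energy to work with. We therefore prove the principle for recurrent profiles, using the counting function of Mallet-Paret and Smith \cite{MPS}. The resulting Proposition \ref{prop:periodic} could also be derived from their Poincar\'e--Bendixson theorem.

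The second step, the exclusion of periodic profiles, is the main new point. It cannot be soft, since such profiles exist for $n=12$. We show that having a single maximum per period bounds the frequency from below, and that it bounds the higher Fourier coefficients by the first one. This is combined with a covariance inequality on the circle which is sharp at the first harmonic, and with a multiplier of the type introduced by Popov \cite{Po} in control theory. A few numerical values of elementary functions are needed. They are rounded in the safe direction and can be checked with a pocket calculator.

Section \ref{sec:reduction} contains the first step and Section \ref{sec:fourier} the Fourier analysis. Theorem \ref{thm:profiles} is proved in Section \ref{sec:eleven} and Theorem \ref{thm:high} in Section \ref{sec:high}.

\section{Reduction to periodic profiles}\label{sec:reduction}

Equation \eqref{eq:profile} is equivalent to the cooperative system
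\begin{equation}\label{eq:system}
v_j'=a_j(v_{j+1}-v_j),\quad 0\le j<n,\qquad v_0=v,\quad v_n:=v_0^k ,
\end{equation}
for $\mathbf v=(v_0,\dots,v_{n-1})$. Its only positive equilibrium is $\one=(1,\dots,1)$. A bounded function annihilated by $P(d/dt)$ on $\R$ vanishes. Hence for a profile
\begin{equation}\label{eq:conv}
v_j(t)=\int_0^\infty a_je^{-a_js}v_{j+1}(t-s)\,ds ,
\end{equation}
and all $v_j$ are bounded and bounded away from zero. Our goal in this section is the following result.

\begin{proposition}\label{prop:periodic}
Let $\Theta<2\pi$. If there is a non-constant profile, then there is a periodic one with exactly two critical points per period.
\end{proposition}

We call such a profile \emph{unimodal}.

\subsection{Logarithmic coordinates and proof of Theorem \ref{thm:main}}

It costs nothing to consider the more general system
\begin{equation}\label{eq:chain}
y_j'=p_j(x)\,y_{j+1},\quad 0\le j<n,\qquad y_n:=y_0^k,
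\end{equation}
where the $p_j$ are continuous with finite positive limits $p_j(x_*)$. The bounds in the next proof are known \cite{KK,DLS}.

\begin{lemma}\label{lem:limit}
Suppose that $1$ is the only profile. If \eqref{eq:chain} holds and $y_0\to+\infty$ as $x\to x_*$, then $y_0$ satisfies \eqref{eq:asym} with $p_*=\prod_jp_j(x_*)$.
\end{lemma}

\begin{proof}
The function $y_{n-1}$ is eventually increasing. If it were bounded, then so would be all $y_j$. Hence $y_{n-1}\to+\infty$, and in the same way all $y_j\to+\infty$. Define $c_j>0$ by $a_jc_j=p_j(x_*)c_{j+1}$ and $c_n=c_0^k$, so that $c_0$ is the constant in \eqref{eq:asym}. Put
\[
y_j=c_j(x_*-x)^{-a_j}v_j(t),\qquad t=-\ln(x_*-x).
\]
Then $v_j'=a_j\big((1+o(1))v_{j+1}-v_j\big)$ as $t\to\infty$.

The function $Y=\max_{j<n}y_j^{1/a_j}$ satisfies $Y'\le CY^2$ almost everywhere near $x_*$ and tends to infinity. Thus $Y\ge c/(x_*-x)$, that is, $\bar v:=\max_{j<n}v_j\ge c$. Next, let $U=\max_{j<n}y_{j+1}/y_j$. The product of these $n$ quotients is $y_0^{k-1}$, so $y_j\le U^{a_j}$. With $\Pi=\prod_{j<n}y_j$ and $\sigma=\sum_{j<n}a_j$ we obtain
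\begin{equation}\label{eq:Pi}
(\ln\Pi)'\ge cU\ge c\,\Pi^{1/\sigma}.
\end{equation}
Therefore $\Pi\le C(x_*-x)^{-\sigma}$, that is, $\prod_{j<n}v_j\le C$. Going once around the cycle of inequalities $v_j'\ge-a_jv_j+cv_{j+1}$ gives
\[
\min_{j}v_j(t+1)\ge c\min\{\bar v(t),\bar v(t)^k\}.
\]
Together these estimates show that $c\le v_j\le C$ for large $t$. Any sequence of translates $\mathbf v(\cdot+t_l)$ with $t_l\to\infty$ thus has a subsequence converging locally to a profile. Hence $\mathbf v(t)\to\one$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:poly} given Theorems \ref{thm:profiles} and \ref{thm:high}]
For $n\le11$ apply Lemma \ref{lem:limit} to $y_j=y^{(j)}$. For the corollary apply it to $y_{2j}=\Delta^ju$ and $y_{2j+1}=x^{d-1}(\Delta^ju)'$.

For the second part of the theorem, regard $\Theta$ as a continuous function of $\alpha\ge0$ for fixed $n$. Comparing each factor of $|G|$ with $1$ gives
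\begin{equation}\label{eq:xi1}
2\alpha+1\le\xi_1^2\le2a_{n-1}+1 .
\end{equation}
Thus a further factor has modulus larger than $1$ at $\xi_1$, and
\begin{equation}\label{eq:mono}
\text{for fixed $\alpha$, both $\xi_1$ and $\Theta$ increase with $n$.}
\end{equation}
For $n=12$ and $\alpha=0$ one has $|G(2)|^{-2}<0.84$ and $\Phi(2)>6.33$. So $\Theta>2\pi$ for $n\ge12$ and small $\alpha$, and Theorem \ref{thm:high}(i) applies.
\end{proof}

\subsection{A comparison lemma}

\begin{lemma}\label{lem:order}
For a profile there is no $t_0$ at which all $v_j>1$, and none at which all $v_j<1$.
\end{lemma}

\begin{proof}
For $\lambda>1$ the set $\{v_j\ge\lambda\text{ for all }j\}$ is forward invariant under \eqref{eq:system}. In the first case we would therefore have $\ell=\liminf_{t\to\infty}v>1$, whereas \eqref{eq:conv} gives $\ell\ge\ell^k$. In the second case we would similarly have $0<\ell=\limsup_{t\to\infty}v<1$ and $\ell\le\ell^k$.
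\end{proof}

\begin{lemma}\label{lem:roots}
The linearization of \eqref{eq:system} at $\one$ has the simple eigenvalue $1$, with a positive eigenvector. If $\Theta<2\pi$, all other eigenvalues have negative real part. If $\Theta>2\pi$, at least three eigenvalues have positive real part.
\end{lemma}

\begin{proof}
The eigenvalues are the roots of $P(z)=k$. We have $P(1)=a_n/a_0=k$ and $P'(1)>0$, and the eigenvector satisfies $w_{j+1}=(1+1/a_j)w_j$. In the closed first quadrant $|P|$ increases with $\re z$ and with $\im z$. So the set $\{|P|=k\}$ there is an arc from $1$ to $i\xi_1$, along which $\re z$ decreases and $\im z$ increases. Along this arc $\arg P=\sum_j\arg(a_j+z)$ increases from $0$ to $\Theta$, and the roots are the points where $\arg P\in2\pi\Z$.
\end{proof}

\subsection{Two initial values determine a recurrent profile}

We call a profile \emph{recurrent} if $\mathbf v(\cdot+t_l)\to\mathbf v$ locally uniformly for some sequence $t_l\to+\infty$. The following is our substitute for the rigidity property in \cite{FK1,FK2}.

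\begin{lemma}\label{lem:two}
Let $v$ be a recurrent profile and let $w$ be one of the functions $v-1$, $v'$ and $v(\cdot+s)-v$ with $s\in\R$. If $w(t_0)=w'(t_0)=0$ for some $t_0$, then $w\equiv0$.
\end{lemma}

\begin{proof}
Let $\mathbf w$ be the corresponding vector $\mathbf v-\one$, $\mathbf v'$ or $\mathbf v(\cdot+s)-\mathbf v$, and suppose that $\mathbf w\not\equiv0$. It solves $w_j'=a_j(w_{j+1}-w_j)$ with $w_n=qw_0$ for a continuous $q>0$, so it never vanishes. At times when no component vanishes, let $N(t)$ be the number of sign changes in the cyclic sequence $w_0,\dots,w_{n-1},w_0$.

Suppose that at a time $t_*$ we have $w_l=\dots=w_{m-1}=0$ while $w_{l-1}\neq0$ and $w_m\ne0$, the indices being read cyclically. Successive integration gives
\[
w_j(t)=(C_j+o(1))\,w_m(t_*)\,(t-t_*)^{m-j},\qquad l\le j\le m,
\]
with $C_j>0$. So zeros are isolated. The string $w_{l-1},\dots,w_m$ has at least $m-l$ sign changes just before $t_*$ and at most one just after. Therefore $N$ is non-increasing, and it drops when two consecutive components vanish.

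This happens at $t_0$, so $N(t_-)>N(t_+)$ for some $t_-<t_0<t_+$. By recurrence $\mathbf w(t_-+t_l)\to\mathbf w(t_-)$, and thus $N(t_-+t_l)=N(t_-)$ for large $l$. This contradicts the monotonicity of $N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:periodic}]
\emph{Step 1.} Let $\mathbf v\not\equiv\one$ be a profile. We claim that $\one$ is not a limit point of $\mathbf v(t)$ as $t\to-\infty$. Otherwise let $\mathbf v(t_l)\to\one$ with $t_l\to-\infty$. Fix a small $r<|\mathbf v(0)-\one|$, and let $s_l>t_l$ be the first time at which $|\mathbf v-\one|=r$. Then $s_l-t_l\to\infty$. A subsequence of $\mathbf v(\cdot+s_l)$ converges to a non-constant profile which stays within distance $r$ of $\one$ for $t\le0$. By Lemma \ref{lem:roots} it lies on the local unstable manifold of $\one$, a curve tangent to a positive vector. This contradicts Lemma \ref{lem:order}.

The limit set of $\mathbf v$ at $-\infty$ is compact and invariant, so it contains a minimal set. Any orbit in the latter is a non-constant recurrent profile, which we again call $v$.

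\emph{Step 2.} We show that $v$ is periodic. By \eqref{eq:conv} and Lemma \ref{lem:order}, $v-1$ has a zero. By Lemma \ref{lem:two} all its zeros are simple, and by recurrence they accumulate at $+\infty$. Let $s_0<s_1<\dots$ be consecutive zeros with $v'>0$. On $[s_l,s_{l+1}]$ the planar curve $(v-1,v')$ leaves the upper vertical half-axis, turns once clockwise around the origin, and returns to that half-axis for the first time.

If $v$ is not periodic, this curve is injective by Lemma \ref{lem:two}. Since two such arcs cannot cross, the sequence $v'(s_l)$ is then strictly monotone. This is impossible, because by recurrence $v'(s_0)$ is one of its limit points.

\emph{Step 3.} By Lemma \ref{lem:two}, over one minimal period $(v,v')$ is a simple closed curve whose tangent $(v',v'')$ never vanishes. The tangent is vertical exactly at the critical points of $v$, and there it turns clockwise. So the number of local maxima per period is the absolute value of the rotation index, which is $1$ for a simple closed curve.
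\end{proof}

\section{Fourier analysis of unimodal profiles}\label{sec:fourier}

\textbf{Conventions and notation.} In this section $v$ is a unimodal profile with minimal period $2\pi/\omega$, and $n$ is arbitrary. We rescale $t$ so that the period becomes $2\pi$. We write $\av\cdot$ for the mean over a period and $f_j=\av{fe^{-ijt}}$. We set
\[
\theta=\frac1k,\qquad\epsilon=1-\theta,\qquad f=\frac{v^k}{\av{v^k}},\qquad b_j=|f_j|^2,
\]
\[
g_j=|G(j\omega)|,\qquad\phi=\Phi(\omega),\qquad\delta=2\pi-\phi .
\]
By \eqref{eq:profile} we have $\av v=\av{v^k}$, and the function $v/\av v=f^\theta/\av{f^\theta}$ has Fourier coefficients $\theta G(j\omega)f_j$. We multiply this function and its derivative by $f$ and use $\av{fv'}=0$. This gives, for every $\tau\in\R$,
\begin{equation}\label{eq:popov}
\Gamma:=\frac1{2\theta}\bigg(\frac{\av{f^{1+\theta}}}{\av{f^\theta}}-1\bigg)=\sum_{j\ge1}M_jb_j,\qquad M_j=\re\big[(1+i\tau j)G(j\omega)\big].
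\end{equation}
Note that
\begin{equation}\label{eq:M}
M_1=g_1(\cos\delta-\tau\sin\delta),\qquad M_j\le g_j\sqrt{1+j^2\tau^2}.
\end{equation}
We will contradict \eqref{eq:popov} by a suitable choice of $\tau$.

\subsection{Two consequences of unimodality}

\begin{lemma}\label{lem:freq}
We have $\phi>\pi$ and $\sum_{j\ge1\ \mathrm{odd}}\re G(j\omega)>0$.
\end{lemma}

\begin{proof}
Call $h$ antiperiodic if $h(t+\pi)=-h(t)$. For $1\le l\le n$ let $E_l$ be the antiperiodic function such that $h\mapsto\int_0^\pi E_l(\cdot-s)h(s)\,ds$ inverts $\prod_{j<l}(1+\frac\omega{a_j}\frac d{dt})$ on antiperiodic functions. Put $\phi_l=\sum_{j<l}\psi_j(\omega)$. We claim that there are $d_l\ge0$ with
\[
E_l>0\ \text{ on }(d_l,d_l+\pi)\qquad\text{and}\qquad\phi_l\in(d_l,d_l+\pi).
\]
On $(0,\pi)$ the function $E_1$ is a positive multiple of $e^{-a_0t/\omega}$, so we can take $d_1=0$. Suppose the claim holds for $l$. Then $e^{a_lt/\omega}E_{l+1}$ is continuous and strictly increasing on $[d_l,d_l+\pi]$, and by antiperiodicity it has opposite signs at the endpoints. Let $d_{l+1}$ be its zero in this interval. Then $E_{l+1}>0$ on $(d_{l+1},d_{l+1}+\pi)$. The integral of $E_{l+1}e^{-it}$ over that interval is a positive multiple of $e^{-i\phi_{l+1}}$. So $\phi_{l+1}$ is congruent modulo $2\pi$ to a point of $(d_{l+1},d_{l+1}+\pi)$. Both numbers lie in $(d_l,d_l+2\pi)$, so they are equal. This proves the claim.

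By unimodality some superlevel set of $v$ is an arc of length $\pi$, which we may take to be $(0,\pi)$. The antiperiodic functions $V=v-v(\cdot+\pi)$ and $H=v^k-v^k(\cdot+\pi)$ are then both positive on $(0,\pi)$. Consequently
\[
V(d_n+\pi)=\int_0^\pi E_n(d_n+\pi-s)H(s)\,ds>0 ,
\]
and so $d_n\in(-\pi,0)+2\pi\Z$. Since $d_n\ge0$, we obtain $\phi=\phi_n>d_n>\pi$. We also obtain $E_n(0)>0$, and $E_n(0)$ is a positive multiple of the sum in the lemma.
\end{proof}

The next bound goes back to Robertson \cite{Ro}.

\begin{lemma}\label{lem:rob}
We have $b_j\le j^2b_1$ for all $j\ge1$. In particular, $b_1>0$.
\end{lemma}

\begin{proof}
After a translation the critical points of $f$ are $\pm t_0$. Let $h=\pm f'$, with the sign chosen such that $\mu=(\cos t-\cos t_0)h\ge0$. Then $h_0=0$ and
\[
h_{j+1}-2h_j\cos t_0+h_{j-1}=2\mu_j,\qquad|\mu_j|\le\mu_0=\re h_1\le|h_1| .
\]
With $u_j=\sin(jt_0)/\sin t_0$, the solution of this recursion is $h_j=u_jh_1+2\sum_{l=1}^{j-1}u_{j-l}\mu_l$. Since $|u_j|\le j$, we get $|h_j|\le j^2|h_1|$.
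\end{proof}

\subsection{A covariance inequality}

We use two classical inequalities on the circle. The first is the Lebedev--Milin inequality \cite{LM}: $\ln\av{e^h}\le\sum_{j\ge1}j|h_j|^2$ for real $h$ with mean zero. The second is the sharp Hardy--Littlewood--Sobolev inequality \cite{Li} in the form given in \cite{Be}: for $1<q\le2$ and $q'=q/(q-1)$,
\begin{equation}\label{eq:hls}
\av{|F|^q}^{2/q}\ge\sum_{j\in\Z}\gamma_{|j|}|F_j|^2,\qquad\gamma_0=1,\quad\frac{\gamma_{j+1}}{\gamma_j}=\frac{j+1/q'}{j+1/q}.
\end{equation}

\begin{proposition}\label{prop:cov}
With $B=\max_{j\ge1}b_j$ we have
\begin{align}
\Gamma&>\frac12\sum_{j\ge1}\frac{b_j}j+\frac12\max\Big\{b_1+\frac{b_2}3,\ B\Big\},\label{eq:cov1}\\
\Gamma&>b_1+\sum_{j\ge2}j^{-3\epsilon}\,b_j .\label{eq:cov2}
\end{align}
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $F$ be positive and continuous with $\av F=1$. Then
\begin{align}
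\av{F\ln F}&\ge\max\Big\{\sum_{j\ge1}\frac{|F_j|^2}j,\ \max_{j\ge1}|F_j|^2\Big\},\label{eq:ent}\\
-\av{\ln F}&\ge\max\Big\{|F_1|^2+\frac{|F_2|^2}3,\ \max_{j\ge1}|F_j|^2\Big\}.\label{eq:szego}
\end{align}
Indeed, \eqref{eq:ent} follows from $\av{F\ln F}\ge\av{Fh}-\ln\av{e^h}$ and the Lebedev--Milin inequality. One takes $h_j=F_j/|j|$ for the first bound. For the second, one takes $h=2\re(F_je^{ijt})$ and notes that $\av{e^h}$ is unchanged when $jt$ is replaced by $t$.

For \eqref{eq:szego} we use Szeg\H{o}'s inequality $e^{\av{\ln F}}\le\av{F|Q(e^{it})|^2}$ for polynomials with $Q(0)=1$, which is a consequence of Jensen's inequality. The choice $Q=1+cz^j$ gives $e^{\av{\ln F}}\le1-|F_j|^2$. Minimizing over quadratic $Q$ gives
\[
e^{\av{\ln F}}\le(1-u)\Big(1-\frac{w^2}{(1-u)^2}\Big),\qquad u=|F_1|^2,\quad w=|F_2-F_1^2| .
\]
Hence $-\av{\ln F}\ge u+\frac12u^2+w^2\ge u+\frac13(u+w)^2$, and $u+w\ge|F_2|$.

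\emph{Step 2.} Let $d\nu(s)=\pi^{-1}\sin(\pi\theta)s^{\theta-1}ds$ on $(0,\infty)$. Then
\[
\int\frac{d\nu(s)}{u+s}=u^{\theta-1},\qquad\int\frac{d\nu(s)}{(u+s)^2}=\epsilon\,u^{\theta-2}.
\]
Integrate these identities twice in $u$, starting from $u=1$, insert $u=f$ and take means. With $F^{(s)}=(f+s)/(1+s)$ this yields
\begin{align*}
\av{f^{1+\theta}}-1&=\theta(1+\theta)\int(1+s)\av{F^{(s)}\ln F^{(s)}}\,d\nu(s),\\
1-\av{f^\theta}&=-\theta\int\av{\ln F^{(s)}}\,d\nu(s).
\end{align*}
Let $E$ and $Y$ be the right sides of \eqref{eq:ent} and \eqref{eq:szego} for $F=f$. Since $F^{(s)}_j=f_j/(1+s)$ for $j\ne0$, Step 1 gives
\begin{equation}\label{eq:two}
\av{f^{1+\theta}}\ge1+\theta(1+\theta)E,\qquad\av{f^\theta}\le1-\theta\epsilon Y .
\end{equation}
As $E\ge Y>0$, we conclude that $\Gamma>\frac{1+\theta}2E+\frac{1-\theta}2Y\ge\frac12(E+Y)$. This implies \eqref{eq:cov1}.

\emph{Step 3.} Take $q=1+\theta$ in \eqref{eq:hls}. Then $\gamma_1=\theta$ and $\gamma_{j+1}/\gamma_j\ge1-\frac\epsilon{j+1}\ge(\frac j{j+1})^\epsilon$ for $j\ge1$. So $\gamma_j\ge\theta j^{-\epsilon}$. Put $s=1-\epsilon/2$, $A=1+2\theta b_1$ and $D_l=2\theta\sum_{j=2}^lj^{-\epsilon}b_j$. Then $\av{f^{1+\theta}}\ge(A+D_\infty)^s$, while \eqref{eq:two} gives $\av{f^\theta}<A^{s-1}$. By concavity,
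\[
1+2\theta\Gamma>A\Big(1+\frac{D_\infty}A\Big)^s\ge A+(1+D_\infty)^s-1\ge A+\sum_{j\ge2}s(1+D_j)^{s-1}(D_j-D_{j-1}).
\]
Since $b_j\le1$, we have $1+D_j\le2j\le j^2$. Moreover $s\ge2^{-\epsilon}\ge j^{-\epsilon}$, and \eqref{eq:cov2} follows.
\end{proof}

We record the form in which \eqref{eq:cov1} will be used.

\begin{corollary}\label{cor:crit}
Let $\Xi=\sum_{j\ge3}\big(M_j-\frac1{2j}\big)_+$. There are no $\tau\in\R$ and $\beta\in[0,1]$ such that
\begin{equation}\label{eq:crit}
M_1\le\beta,\qquad\Xi\le\frac{1-\beta}2,\qquad M_2+\Xi\le\frac78-\frac{11}{24}\beta .
\end{equation}
\end{corollary}

\begin{proof}
The maximum in \eqref{eq:cov1} is at least $\beta(b_1+b_2/3)+(1-\beta)B$. By Lemma \ref{lem:rob}, $\frac{1+\beta}2b_1\ge\beta b_1+\frac{1-\beta}8b_2$. If \eqref{eq:crit} holds, then also $\frac{1-\beta}2B\ge\Xi B+(\frac{1-\beta}2-\Xi)b_2$. Therefore
\[
\Gamma>\beta b_1+\Big(\frac78-\frac{11}{24}\beta-\Xi\Big)b_2+\sum_{j\ge3}\frac{b_j}{2j}+\Xi B\ge\sum_{j\ge1}M_jb_j ,
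\]
which contradicts \eqref{eq:popov}.
\end{proof}

\section{Orders up to eleven}\label{sec:eleven}

From now on we use the function
\[
S(\xi)=-\frac{d\ln|G(\xi)|}{d\ln\xi}=\sum_{j<n}\sin^2\psi_j(\xi).
\]
It is increasing, so that
\begin{equation}\label{eq:S}
|G(\lambda\xi)|\le\lambda^{-S(\xi)}|G(\xi)|\qquad\text{for all }\lambda>0 .
\end{equation}
We will also use the elementary fact that, for $0\le\delta\le\pi$,
\begin{equation}\label{eq:tau}
\tau\mapsto e^{\tau\delta}(\cos\delta-\tau\sin\delta)\quad\text{is non-increasing on }[0,\infty).
\end{equation}

\subsection{Estimates for the symbol}

Throughout this subsection $n\le11$.

\begin{lemma}\label{lem:stable}
We have $\Theta<2\pi$ and $\xi_1\le2.1(1+\alpha)$.
\end{lemma}

\begin{proof}
By \eqref{eq:mono} we may assume that $n=11$. If $\Theta\ge2\pi$, then by convexity
\[
k=\prod_j\sec\psi_j(\xi_1)\ge\sec^{11}(2\pi/11)>6.5,
\]
and so $\alpha<2$. It therefore suffices to find, for each $\alpha\in[0,2]$, a $\xi$ at which $\Phi<2\pi$ and $L:=-\ln|G|>0$. We take the polygon through the following points.
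\[
\begin{array}{c|cccc}
(\alpha,\xi)&(0,\,2.07)&(0.5,\,2.54)&(1,\,2.95)&(2,\,3.75)\\\hline
\Phi<&6.28&6.28&6.25&6.26\\
L>&0.09&0.21&0.31&0.52
\end{array}
\]
Write $z=\alpha+i\xi$ and $\Psi(z)=\sum_j\log(z+j)$, so that $\Phi=\im\Psi(z)$ and $L=\re\Psi(z)-\Psi(\alpha+1)$. Partial fractions give
\[
h(z):=\frac1{\Psi'(z)}=\frac z{11}+c-\sum_l\frac{r_l}{z+\beta_l}\qquad\text{with } r_l,\beta_l>0 .
\]
Hence $\im h'<0$ for $\alpha\ge0$ and $\xi>0$. At a critical point of $\Phi$ along a segment with direction $\zeta$, the number $\zeta\Psi'$ is real and non-zero. The second derivative there is $\im(\zeta^2\Psi'')=-(\zeta\Psi')^2\im h'>0$. So $\Phi$ has no interior maximum on a segment, and $\Phi<2\pi$ on the polygon.

The slopes of the polygon lie in $(0,1)$. Along each segment we therefore have
\[
\frac{d^2L}{d\alpha^2}\le\sum_j\frac2{|z+j|^2}+\sum_j\frac1{(a_j+1)^2}.
\]
The right side decreases along the polygon. It is at most $3.2$ at the first vertex and at most $1.4$ at the third. On the three segments, $L$ is thus bounded below by
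\[
0.09+0.24\alpha-1.6\,\alpha(0.5-\alpha),\qquad0.21-\tfrac{3.2}{32},\qquad0.31-\tfrac{1.4}8,
\]
respectively, and these are positive.

Finally, at $\xi=2.1(1+\alpha)$ each factor of $|G|^{-2}$ is at least its value $(j^2+2.1^2)/(j+1)^2$ for $\alpha=0$. The product of these values exceeds $1$ by the first column of the table.
\end{proof}

\begin{lemma}\label{lem:phase}
Let $\omega>0$ and $\delta=2\pi-\Phi(\omega)$. Then $|G(\omega/\eta)|<1$ in each of the following cases:
\begin{enumerate}
\item[(a)] $0\le\delta\le1.35$ and $\eta=e^{-\delta/3}$;
\item[(b)] $\Phi(\omega)\ge4.64$ and $\eta=0.57$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tilde\Phi\ge\Phi$ be the phase for $n=11$ with the same $\alpha$. Let
\[
\Phi_0(\xi)=\frac\pi2+\sum_{j=1}^{10}\arctan\frac\xi j
\]
be the phase for $n=11$ and $\alpha=0$. Define $\tilde\xi$ and $\xi_0$ by $\tilde\Phi(\tilde\xi)=\Phi_0(\xi_0)=2\pi$. Then $\tilde\xi>\xi_1$ by Lemma \ref{lem:stable} and \eqref{eq:mono}. Also $2.07<\xi_0<2.08$, since $\Phi_0(2.08)>6.287$.

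The two decreasing sequences of angles $\operatorname{arccot}(a_j/\tilde\xi)$ and $\operatorname{arccot}(j/\xi_0)$, $0\le j\le10$, have the same sum. The difference of their cotangents is affine in $j$ and positive at $j=0$. So the second sequence majorizes the first. For $\eta\le1$ the function $\psi\mapsto\arctan(\eta\tan\psi)$ is convex on $[0,\pi/2]$, and Karamata's inequality gives
\[
\Phi(\eta\tilde\xi)\le\tilde\Phi(\eta\tilde\xi)\le\Phi_0(\eta\xi_0).
\]
It thus suffices to show that $\Phi_0(\eta\xi_0)\le\Phi(\omega)$, since then $\omega/\eta\ge\tilde\xi>\xi_1$.

In case (b) this follows from $\Phi_0(0.57\cdot2.08)<4.633$. In case (a) we need $\Phi_0(\xi_0e^{-\mu})\le2\pi-3\mu$ for $0\le\mu\le0.45$. This holds at $\mu=0$, and at $\mu=0.45$ because $\Phi_0(1.3263)<4.925$. The left side has second derivative $\frac14\sum_{j=1}^{10}\sin\big(4\arctan(\xi_0e^{-\mu}/j)\big)$. Here the eight sines with $j\ge3$ each exceed $0.45$, so the left side is convex in $\mu$.
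\end{proof}

\begin{lemma}\label{lem:decay}
Let $0<\omega\le2.1(1+\alpha)$ and $m=\frac56\Phi(\omega)-0.31$. Then, for $j\ge2$ and $\frac12<\eta\le1$,
\begin{equation}\label{eq:decay}
|G(j\omega)|\le e\,j^{-m}|G(\omega)|,\qquad|G(j\omega)|\le(j\eta)^{-(m-\eta^2-1/4)}\,|G(\omega/\eta)| .
\end{equation}
\end{lemma}

\begin{proof}
We first note that $\frac{2u}{\sqrt5}-\frac{u^2}5\ge\frac56\arctan u$ for $0\le u\le2.1$. On $[0,1.7]$ the difference is increasing, because $(\frac2{\sqrt5}-\frac{2u}5)(1+u^2)>0.834$ there. On $[1.7,2.1]$ the left side exceeds $0.942$ and the right side is less than $0.939$.

Let $\lambda\ge1$ and $u=\tan\psi_l(\omega)$. If $u\le2.1$, which is the case for $l\ge1$, the arithmetic-geometric mean inequality gives
\[
\sin^2\psi_l(\lambda\omega)=\frac{u^2}{\lambda^{-2}+u^2}\ge\frac{2u}{\sqrt5}-\frac{\lambda^{-2}+u^2}5\ge\frac56\psi_l(\omega)-\frac1{5\lambda^2}.
\]
On $[\pi/4,\pi/2]$ we have $\sin^2\psi\ge\frac56\psi-0.31$ by concavity. So in any case $\sin^2\psi_0(\lambda\omega)\ge\frac56\psi_0(\omega)-0.31$. Summing over $l$ and using $n\le11$, we find
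\[
S(\lambda\omega)\ge m-2\lambda^{-2}.
\]
Integration with respect to $\ln\lambda$ over $1\le\lambda\le j$ gives the first bound. For the second we integrate over $1/\eta\le\lambda\le j$. The mean of $2\lambda^{-2}$ over this range is at most its mean over $1/\eta\le\lambda\le2$, which by convexity is at most $\eta^2+\frac14$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:profiles}}

Suppose that there is a non-constant profile. By Lemma \ref{lem:stable} and Proposition \ref{prop:periodic} there is a unimodal one, and we use the notation of Section \ref{sec:fourier}. By Lemma \ref{lem:freq} we have $\phi>\pi$, so $n\ge3$. We shall verify \eqref{eq:crit} for some $\tau$ and $\beta$, which contradicts Corollary \ref{cor:crit}.

\emph{Step 1. Very high frequencies.} If $\omega>2.1(1+\alpha)$, then $g_1\le1$ by Lemma \ref{lem:stable}. Moreover $\tan\psi_0\ge\tan\psi_1\ge2.1$ and $\tan\psi_2\ge1.05$ at $\omega$, so $S(\omega)>2$. By \eqref{eq:S}, $g_j\le j^{-2}\le\frac1{2j}$ for $j\ge2$. Thus \eqref{eq:crit} holds with $\tau=0$ and $\beta=1$. From now on we may assume that Lemma \ref{lem:decay} applies.

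\emph{Step 2. We show that $\phi>4.64$.} By Lemma \ref{lem:freq} and \eqref{eq:decay},
\[
-\cos\phi<e\sum_{j\ge3\ \mathrm{odd}}j^{-m}\le Z(m):=e\Big(3^{-m}+5^{-m}+\frac{6^{1-m}}{2(m-1)}\Big).
\]
Since $\phi>\pi$, this implies $\phi>\frac{3\pi}2-\arcsin Z(m)$ whenever $Z(m)<1$. We use this three times, recalling that $m=\frac56\phi-0.31$:
\[
\begin{array}{c|ccc}
m>&2.3&3.28&3.53\\\hline
Z(m)<&0.39&0.1&0.072\\
\phi>&4.31&4.61&4.64
\end{array}
\]
In particular $m>3.556$.

If $g_1\le1$, then $g_j\le ej^{-3.5}\le\frac1{2j}$ for $j\ge2$, and we conclude as in Step 1. So we may assume $\omega<\xi_1$. Then $\phi<\Theta<2\pi$ and $0<\delta<1.65$.

For $\delta\le1.35$ we put $\eta=e^{-\delta/3}$. The exponent $m-\eta^2-\frac14$ is a decreasing function of $\delta$ and exceeds $3.1$ at $\delta=1.35$. Lemmas \ref{lem:phase} and \ref{lem:decay} therefore give
\begin{equation}\label{eq:gj}
g_j\le(j\eta)^{-3}=e^\delta j^{-3}\qquad\text{for }j\ge2,\ \delta\le1.35 .
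\end{equation}

\emph{Step 3. The case $\delta\le\pi/4$.} Choose $\tau=\max\{1,S(\omega/\eta)/3\}$. By \eqref{eq:S}, \eqref{eq:gj} and Lemma \ref{lem:phase}, we have $g_1\le e^{\tau\delta}$ and $g_j\le(j\eta)^{-3\tau}$ for $j\ge2$. Since $3\ln(2\eta)>1$, the function $(j\eta)^{-3\tau}\sqrt{1+j^2\tau^2}$ decreases in $\tau\ge1$. Together with \eqref{eq:M} and \eqref{eq:tau} this gives
\[
M_1\le\beta_0:=e^\delta(\cos\delta-\sin\delta)\le1-\delta^2,\qquad M_j\le e^\delta j^{-3}\sqrt{1+j^2}.
\]
In particular $M_2\le0.2796e^\delta$, $M_3\le0.1172e^\delta$, $M_4\le0.142$, and $M_j\le\frac1{2j}$ for $j\ge5$.

If $\delta\le0.35$, then $M_2\le0.4<\frac5{12}$ and $\Xi=0$, so \eqref{eq:crit} holds with $\beta=1$. If $\delta\ge0.35$, we take $\beta=\beta_0$. Then $\Xi\le0.1172e^\delta-0.149\le\delta^2/2\le(1-\beta)/2$, and
\[
M_2+\Xi+\tfrac{11}{24}\beta\le e^\delta\big(0.397+\tfrac{11}{24}(\cos\delta-\sin\delta)\big)-0.149 .
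\]
The right side is largest when $\frac{11}{12}\sin\delta=0.397$, and there it is less than $0.81<\frac78$. So \eqref{eq:crit} holds.

\emph{Step 4. The case $\pi/4\le\delta\le1.35$.} Choose $\tau=\cot\delta$, so that $M_1=0$. The function $e^\delta\cot\delta$ is decreasing. Hence $e^{2\delta}(1+j^2\cot^2\delta)$ is at most $9.03+4.82j^2$ for $\delta\le1.1$, and at most $14.9+2.34j^2$ for $\delta\ge1.1$. The second bound is the smaller one for $j\ge2$, so \eqref{eq:gj} gives $M_j\le j^{-3}\sqrt{9.03+4.82j^2}$. Thus
\[
M_2\le0.666,\qquad M_3\le0.269,\qquad M_4\le0.146,\qquad M_j\le\tfrac1{2j}\quad(j\ge5).
\]
So $\Xi\le0.13$ and $M_2+\Xi\le0.8$, and \eqref{eq:crit} holds with $\beta=0$.

\emph{Step 5. The case $1.35\le\delta<1.65$.} Choose $\tau=0.23>\cot1.35$, so that $M_1\le0$. Lemmas \ref{lem:phase} and \ref{lem:decay} with $\eta=0.57$ give $g_j\le(0.57j)^{-2.98}$. Thus
\[
M_2\le0.746,\qquad M_3\le0.246,\qquad M_j\le\tfrac1{2j}\quad(j\ge4).
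\]
So $\Xi\le0.08$ and $M_2+\Xi\le0.83$, and \eqref{eq:crit} holds with $\beta=0$. This completes the proof of Theorem \ref{thm:profiles}. \qed

\section{Higher orders}\label{sec:high}

In this section we prove Theorem \ref{thm:high}. Part (i) is a dimension count in the spirit of \cite{As19}.

\begin{proof}[Proof of Theorem \ref{thm:high}(i)]
By \eqref{eq:Pi}, positive data $(y_j(0))_{j<n}$ give a solution that blows up at some $x_*>0$. If it satisfies \eqref{eq:asym}, the proof of Lemma \ref{lem:limit} shows that the corresponding solution of \eqref{eq:system} tends to $\one$. Let $W$ be the set of initial points of all such orbits. By Lemma \ref{lem:roots} and the center-stable manifold theorem, $W$ is contained in a countable union of $C^1$ manifolds of dimension at most $n-3$. The data in question have the form $(c_jx_*^{-a_j}v_j)_{j<n}$ with $x_*>0$ and $\mathbf v\in W$. They therefore form a null set in $\R^n$.
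\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}(ii)]
We may assume that $n\ge12$. Below, $o(1)$ refers to $k\to1$ and is uniform in $n$. We have $\alpha\to\infty$ and $a_j=(1+o(1))\alpha$, so \eqref{eq:xi1} gives $\xi_1^2=(2+o(1))\alpha$. Consequently
\begin{equation}\label{eq:small}
\sin^2\psi_j(\xi_1)=(2+o(1))\frac\epsilon n,\qquad\Theta=(1+o(1))\sqrt{2n(k-1)} .
\end{equation}
Moreover $\xi_1\Phi'(\xi_1)=(1+o(1))\Theta$, and $\Phi(\eta\xi_1)=(1+o(1))\eta\Theta$ uniformly for $\eta\le1$.

By Lemma \ref{lem:limit} and Proposition \ref{prop:periodic} it suffices to exclude a unimodal profile. Write its frequency as $\omega=\eta\xi_1$. If $\eta\ge1$, we choose $\tau=0$ and have $M_1\le1$.

If $\eta<1$, then $\pi<\phi<\Theta<2\pi$ by Lemma \ref{lem:freq}, so $\eta\ge0.45$ for $k$ close to $1$. Since $\Phi$ is concave, $\delta\ge\Theta-\phi\ge3(1-\eta)$. By \eqref{eq:S} and \eqref{eq:small},
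\[
\ln g_1\le S(\xi_1)\ln\frac1\eta\le(2+o(1))\epsilon\cdot\frac32(1-\eta)\le2\epsilon\delta .
\]
We choose $\tau=2\epsilon$, and \eqref{eq:tau} gives $M_1\le(\cos\delta)_+$.

Now consider, in either case, an index $j\ge2$ with
\begin{equation}\label{eq:good}
0.15\,(j^2\eta^2-1)\ge0.56\,j^{1/100}\ln j ,
\end{equation}
and put $u=1+0.15\,\epsilon(j^2\eta^2-1)$. Since $(1+s/n)^n$ increases with $n$, \eqref{eq:small} gives
\[
g_j^{-2}=\prod_{l<n}\big(1+(j^2\eta^2-1)\sin^2\psi_l(\xi_1)\big)\ge u^{12}.
\]
For small $\epsilon$, uniformly in $j$, condition \eqref{eq:good} and $\eta\ge0.45$ imply that $u\ge j^{6\epsilon/11}$ and $u\ge1+j^2\tau^2$. Hence $M_j\le u^{-11/2}\le j^{-3\epsilon}$.

If $\eta\ge0.99$, then \eqref{eq:good} holds for all $j\ge2$, and \eqref{eq:popov} contradicts \eqref{eq:cov2}. If $\eta<0.99$, then $M_1\le\cos0.03<1$, and \eqref{eq:good} holds for all $j\ge J$ with an absolute constant $J$. For $2\le j<J$ we have $M_j\le g_1\sqrt{1+j^2\tau^2}\le j^{-3\epsilon}+o(1)$. By Lemma \ref{lem:rob},
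\[
\sum_{j\ge1}M_jb_j\le(\cos0.03+o(1))\,b_1+\sum_{j\ge2}j^{-3\epsilon}b_j ,
\]
which again contradicts \eqref{eq:cov2} for $k$ close to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}(iii)]
By \eqref{eq:xi1},
\[
\Theta\ge\sum_{j<n}\sin\psi_j(\sqrt{2\alpha+1})\ge\sum_{j<n}\frac{\sqrt{2\alpha+1}}{a_j+1}\ge\sqrt{2\alpha+1}\,\ln\Big(1+\frac n{\alpha+1}\Big).
\]
Fix $k_1>1$. Distinguishing the cases $\alpha\le\sqrt n$ and $\alpha\ge\sqrt n$, we see that $\Theta\to\infty$ as $n\to\infty$, uniformly in $k\ge k_1$. With $k_1=k_0$ this shows that, for large $n$, the condition $\Theta<2\pi$ implies $k\le k_0$. The remaining assertions follow from (i), (ii) and \eqref{eq:small} by taking $k_1$ close to $1$.
\end{proof}

\end{document}
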